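# Reversal of the Chern number by a dynamical gauge field on lattices of any size

Claude

*Autonomous unpublished manuscript*

**Abstract.** When the Peierls phase of lattice bosons depends on the local density, the magnetic field they experience is dynamical. Exact diagonalization of a 3×3 lattice has indicated that the contact interaction can then reverse the Chern number of the ground-state manifold. In this paper we prove such a reversal on lattices of every size, for one boson added to the Mott insulator and a phase $2\pi/q$ with $q$ odd. With isotropic hopping and large $q$, lowering the interaction takes the Chern number from $(q-1)/2$ to $-1$ and finally closes the gap, at a point that we determine asymptotically. With strongly anisotropic hopping the reversal occurs for every odd $q\ge5$, and we obtain the critical interaction and the gap in closed form at leading order.

## I. Introduction

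A lattice particle in a magnetic field acquires a phase each time it tunnels, and its energy bands carry integer Chern numbers [1,2]. With cold atoms this phase can be engineered, and it can be made to depend on the occupation of the sites involved [3–5]. The field then responds to the matter moving in it. One may ask whether this feedback produces topological phases that a static field cannot.

Raventós, Graß, Juliá-Díaz, Santos and Lewenstein [6] gave numerical evidence that it does. They diagonalized ten bosons on a 3×3 lattice with a density-dependent phase $\varphi=2\pi/3$. As the interaction $U$ is lowered, the ground-state manifold has Chern number $+1$, then $-1$ for $0.67\lesssim U/t\lesssim2.25$, and finally no gap. To our knowledge this has not been extended to larger lattices. The closest later work treats two particles in a one-dimensional pump, by second-order perturbation theory and numerics [7]. For static fields, Hall transitions of lattice bosons [8] and Chern numbers of Mott excitations [9,10] have been studied with numerical and approximate methods. For fermions, weak interactions have been proved to leave the Hofstadter labels unchanged [11].

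In this article we prove that the sequence found in Ref. [6] occurs in the same Hamiltonian on arbitrarily large lattices, when $\varphi=2\pi/q$ with $q$ odd and large. The mechanism is a competition between two fluxes. The extra particle feels a flux $2\varphi$ when it hops directly, and a flux $\varphi$ when it moves through a virtual particle-hole pair. For $q\ge5$ the first process can open only a small gap above the lowest band. The second can then take over while $t/U$ is still small enough for a convergent expansion.

Our expansion adapts the method of Kirkwood and Thomas, Datta and Kennedy, and Yarotsky [12–14]. The two-well picture comes from the semiclassical theory of Harper's equation [15]. Pumps whose lowest gap opens at high order appear in Refs. [2,16].

Section II contains the model, the results and an effective Hamiltonian. Section III deals with the gaps, and Sec. IV with the Chern numbers and the comparison with a static field. We conclude in Sec. V. The technical estimates are in three appendices.

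## II. Theoretical model

We consider bosons on an $L_x\times L_y$ torus, with at most two per site as in Ref. [6]:

$$
\hat H=-\sum_{m,l}\Big(t_x\,\hat b^\dagger_{m,l}\,e^{i\varphi l(\hat n_{m,l}+\hat n_{m+1,l})}\,\hat b_{m+1,l}+t_y\,\hat b^\dagger_{m,l}\hat b_{m,l+1}+{\rm h.c.}\Big)+\frac U2\sum_{m,l}\hat n_{m,l}(\hat n_{m,l}-1).\tag{1}
$$

Throughout, $\varphi=2\pi/q$ with $q=2s+1$ odd, $L_x\ge3$, and $L_y$ is a multiple of $q$. There are $N_s=L_xL_y$ sites and $N=N_s+1$ bosons. We write $t_y=t$, $t_x=\eta t$ and $\lambda=t/U$. Reference [6] has $\eta=1$ and $q=L_x=L_y=3$.

We impose twisted boundary conditions with angles $\theta=(\theta_x,\theta_y)$ [17]. The ground-state manifold consists of the lowest $D=N_s/q$ levels, with projector $P$. Its gap and Chern number are

$$
\Delta=\min_\theta\,[\epsilon_{D+1}(\theta)-\epsilon_D(\theta)],\qquad
\mathcal C=\frac{i}{2\pi}\int d^2\theta\;{\rm tr}\,P[\partial_{\theta_x}P,\partial_{\theta_y}P].\tag{2}
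$$

This orientation gives $\mathcal C=+1$ for $q=3$ and large $U$, as reported in Ref. [6]. We call the manifold *gapped* if $\Delta$ has a positive lower bound independent of $L_x$ and $L_y$.

**Theorem 1 (isotropic hopping).** Let $\eta=1$ and $0<\delta<1$. There are positive constants $c,U_0,L_0,q_0$, depending only on $\delta$, such that for odd $q\ge q_0$:

- (a) For $U/t\ge U_0\,8^q$ the manifold is gapped and $\mathcal C=(q-1)/2$. This part holds for all odd $q\ge3$.
- (b) For $(3+\delta)/\varphi\le U/t\le c\,\varphi^{-3/2}$ it is gapped and $\mathcal C=-1$.
- (c) For $U_0\le U/t\le(3-\delta)/\varphi$ and $L_x\ge L_0$ one has $\Delta=0$.

**Theorem 2 (anisotropic hopping).** Let $q\ge5$ be odd and

$$
U_c=t_y\,\frac{q\cos(\pi/q)}{\sin^2(\pi/q)}\left(\frac{t_y}{t_x}\right)^{(q-3)/2}.\tag{3}
$$

Let $\eta>0$ and $\lambda$ be sufficiently small, and $|U/U_c-1|\ge C\eta$, with all constants depending only on $q$. Then the manifold is gapped, with $\mathcal C=(q-1)/2$ for $U>U_c$ and $\mathcal C=-1$ for $U<U_c$. Moreover,

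$$
\Delta=16\cos\frac\pi q\;t_xt_y\left|\frac1U-\frac1{U_c}\right|+O(t\rho),\qquad\rho=\eta^{s+1}+\lambda\eta^2+\lambda^2\eta.\tag{4}
$$

Below, $C$ and $c$ denote positive constants that may change from line to line.

Both theorems rest on an exact reduction to one particle. Let $k$ be the momentum along $m$. Let $S$ be the shift $(S\psi)_l=\psi_{l+1}$, and $T=S+S^{-1}$. We use operators $X=\sum_jX_j(x,k)S^j$, evaluated at $x=\varphi l$. Their coefficients are $2\pi$-periodic in $x$ and $k$, and analytic for $|{\rm Im}\,x|,|{\rm Im}\,k|<1$. They form a Banach algebra with norm

$$
\|X\|_*=\sum_j100^{|j|}\sup|X_j|.
$$

The $q\times q$ Bloch matrix $X(k,\kappa)$ is the restriction to sequences with $\psi_{l+q}=e^{i\kappa}\psi_l$.

**Proposition 3.** For $\eta\le1$ and $\lambda$ below an absolute constant, the lowest $N_s$ levels of (1) are, up to a common shift, $2t$ times the eigenvalues of the Bloch matrices of

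$$
K=-h_{2\varphi}-\lambda h_\varphi^2+\lambda^2R,\qquad h_\varphi=T+2\eta\cos(k+\varphi l).\tag{5}
$$

The momenta are $k\in(\theta_x+2\pi\mathbb Z)/L_x$ and $\kappa\in q(\theta_y+2\pi\mathbb Z)/L_y$, modulo $2\pi$. The eigenvectors correspond under an isometry that is smooth and periodic in $\theta$. The remainder $R$ is real symmetric, analytic in $\lambda$ and $\eta$, and independent of $x$ and $k$ at $\eta=0$. It obeys $\|R\|_*\le C$ uniformly in $q,L_x,L_y$.

The proof is in Appendix A. Suppose that some energy separates the first band of $K$ from the others at all $(k,\kappa)$. Then $\Delta$ lies between $2t$ times the indirect band gap and $2t$ times the smallest direct gap. Also, $\mathcal C$ equals the Chern number of that band, because the allowed momenta cover the Brillouin zone once as $\theta$ varies.

## III. Energy gaps

### A. Case of anisotropic hopping

At $\eta=\lambda=0$ the eigenvectors of $K$ are plane waves $e^{ipl}$ with energy $-2\cos p$. The first two bands touch only at $\kappa=\pi$, at energy $E_0=-2\cos(\pi/q)$. For small $\eta$ and $\lambda$ we therefore need only consider $\kappa=\pi+q\xi$ with $|\xi|\le\xi_0$, and $E$ near $E_0$.

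We keep the two waves $p_\pm=\pm\pi/q+\xi$. On the other waves $K-E$ is positive, and eliminating them gives the Schur complement

$$
F=\begin{pmatrix}\alpha_+&w\\ \bar w&\alpha_-\end{pmatrix},
$$

which is analytic in all parameters. The energy $E$ lies strictly between the first two eigenvalues exactly when $\det F<0$.

Since $K$ is real, $\xi\to-\xi$ exchanges $\alpha_\pm$ and preserves $w$. Thus $\det F$ is even in $\xi$. It is also concave in $\xi$, being a small perturbation of $-4\sin^2(\pi/q)\,\xi^2$. So $E$ lies in the gap for all $\kappa$ exactly when $|\alpha|<|w|$ at $\xi=0$, where $\alpha=\alpha_\pm$.

We expand at $\xi=0$. For $\lambda=0$, each power of $\eta$ changes $p$ by $\pm2\varphi$ and brings a factor $e^{\pm ik}$. The shortest route from $p_-$ to $p_+$ has $s$ steps of $-2\varphi$. At $E_0$ its energy denominators multiply to

$$
\prod_{j=1}^{s-1}\Big(2\cos\frac\pi q-2\cos\frac{(4j+1)\pi}q\Big)=\prod_{n=2}^{q-2}2\sin\frac{n\pi}q=\frac q{4\sin^2(\pi/q)}.
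$$

A route from $p_+$ to itself depends on $k$ only if it has at least $q$ steps.

At $\eta=0$ the operator $K$ is diagonal in $p$. The only term of order $\lambda\eta$ in $F$ therefore comes from $-\lambda\eta\{T,2\cos(k+\varphi l)\}$, which has no diagonal part. The remaining mixed terms are $O(\lambda\eta^2+\lambda^2\eta)$.

It follows that there is a $k$-independent energy $E_*=E_0+O(\lambda+\eta^2)$ such that, for $|E-E_*|\le C(\eta^s+\lambda\eta)$,

$$
\alpha=E_*-E+O(\rho),\qquad
w=4\eta\cos\frac\pi q\,\big(\pm\lambda_ce^{-isk}-\lambda e^{ik}\big)+O(\rho),\tag{6}
$$

where $\lambda_c=t/U_c$. The gap edges at momentum $k$ are $E_*\pm|w|+O(\rho)$, and $\min_k|w|=4\eta\cos(\pi/q)|\lambda-\lambda_c|+O(\rho)$.

For $s\ge2$ we have $\lambda_c=O(\eta)$. The hypotheses of Theorem 2 then make $\eta|\lambda-\lambda_c|$ larger than any prescribed multiple of $\rho$. This proves that the manifold is gapped, and gives (4).

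### B. Case of isotropic hopping

Now let $\eta=1$. We use two published facts about $h_{2\varphi}$ at odd $q$. All its gaps are open for every $\eta>0$ [18,19], and at $\eta=1$ they have width at least $8^{-q}$ [19]. Since $\|K+h_{2\varphi}\|\le C\lambda$, the first gap stays open in the range of Theorem 1(a).

For parts (b) and (c), the small parameter is $\hbar:=2\varphi$. We put $y=k+\hbar l$, $E=-4+\varepsilon$ and $-\nabla^2=2-T$. The long-range hopping in $R$ can be removed exactly.

**Lemma 4.** For $|\varepsilon|\le1$ and $\lambda$ below an absolute constant, there is a real $q$-periodic operator $Q=1+O(\lambda)$, continuous in $E$ and continuous and periodic in $k$, such that $Q^\top(K-E)Q=J:=-T+u$. The potential satisfies

$$
u-2=2-2\cos y-\varepsilon-\lambda v+O(\lambda^2+\lambda|\varepsilon|),\qquad
v(y,k)=\Big(4-2\cos y+2\cos\frac{y+k}2\Big)^2.\tag{7}
$$

The error bound also holds for derivatives in $y$ and $k$ up to third order.

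The proof is in Appendix B. By Sylvester's law of inertia, $J(k,\kappa)$ and $K(k,\kappa)-E$ have the same numbers of negative and of zero eigenvalues.

One period of $u$ contains two wells, at $y=0$ and $y=2\pi$. With $f(k)=v(0,k)=(2+2\cos\frac k2)^2$, their ground levels in the harmonic approximation are

$$
\mu_1=\hbar-\varepsilon-\lambda f(k),\qquad\mu_2=\hbar-\varepsilon-\lambda f(k-2\pi).\tag{8}
$$

These cross at $k=\pi$, where $f=4$. For part (b) we may assume

$$
\Gamma\hbar^{3/2}\le\lambda\le\frac\hbar{6+2\delta},\qquad|\varepsilon-\hbar+4\lambda|\le\hbar^{3/2},\tag{9}
$$

with $\Gamma$ a large constant.

Choose sites $n_1,n_2$ whose values of $y$ are within $2\beta\sqrt\hbar$ of $0$ and $2\pi$, with $\beta$ a small constant. They cut a period into two open segments, $a=(n_1,n_2)$ and $b=(n_2,n_1+q)$. Eliminating the segments turns $J(k,\kappa)$ exactly into a Rice–Mele matrix [20],

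$$
M=\begin{pmatrix}e_1&-z\\-\bar z&e_2\end{pmatrix},\qquad z=\tau_a+\tau_be^{-i\kappa},\qquad\tau_I=\frac1{\det J_I}.\tag{10}
$$

Here $J_I$ is the restriction of $J$ to the segment $I$. The entry $e_1$ is the minimum of $\langle\psi,J\psi\rangle$ over $\psi$ supported in $(n_2-q,n_2)$ with $\psi_{n_1}=1$, and $e_2$ is defined likewise.

We call $|k-\pi|\le\beta\sqrt\hbar$ the *crossing interval*. Within it, $n_1$ and $n_2$ are held fixed at the sites closest to the wells at $k=\pi$.

**Lemma 5.** Assume (9). Choose $\beta$ small, then $\Gamma$ large, then $q$ large. With a constant $C_1$ independent of $\Gamma$:

1. $J_a$ and $J_b$ are positive definite.
2. $e_i$ has the sign of $\mu_i$ whenever $|\mu_i|\ge C_1\hbar^2$.
3. In the crossing interval, $\partial_ke_1>0$ at every zero of $e_1$, and $\partial_ke_2<0$ at every zero of $e_2$.
4. $\tau_b>\tau_a$ for $|k-\pi|\le C_1\hbar^2/\lambda$.

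The proof is in Appendix C.

Since $\mu_1-\mu_2=-16\lambda\cos(k/2)$, we may use $(\mu_1,\mu_2)$ as coordinates in place of $(k,\varepsilon)$ near the crossing. On the square $|\mu_1|,|\mu_2|\le C_1\hbar^2$ we have $|k-\pi|\le C_1\hbar^2/\lambda$ and $\varepsilon=\hbar-4\lambda+O(\hbar^2)$. By item 2, $e_i$ has opposite signs on the two sides $\mu_i=\pm C_1\hbar^2$. The Poincaré–Miranda theorem then gives a point $(k_*,\varepsilon_*)$ of the square where $e_1=e_2=0$. We fix $\varepsilon=\varepsilon_*$.

By item 3, $k_*$ is the only zero of $e_1$ and of $e_2$ in the crossing interval, and $e_1e_2<0$ elsewhere in that interval. For $|k|\le\pi-\beta\sqrt\hbar$, Eq. (8) gives

$$
-\mu_1,\ \mu_2\ \ge\ c\beta\lambda\sqrt\hbar-C\hbar^2\ \ge\ C_1\hbar^2,
$$

so that $e_1<0<e_2$. At $k_*$ itself, item 4 gives $|z|\ge\tau_b-\tau_a>0$.

Hence $\det M=e_1e_2-|z|^2<0$ for all $(k,\kappa)$. Together with item 1, this shows that $-4+\varepsilon_*$ separates the first band of $K$ from the others.

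The argument used only that $R$ is real symmetric with $\|R\|_*\le C$. By Montel's theorem and the exponential weights, these remainders form a compact set in the operator norm, uniformly in real $k$. The band gap is continuous and positive on this set. It therefore has a lower bound independent of the lattice size.

### C. Gapless regime

In part (c) we have $12\lambda-2\hbar\ge4\delta\lambda$. The choice $\varepsilon=2\hbar-10\lambda$ then lies at least $2\delta\lambda$ above $3\hbar-16\lambda$, and at least $2\delta\lambda$ below $\hbar-4\lambda$.

Near $k=0$, take the span of $e^{-y^2/2\hbar}$ and $ye^{-y^2/2\hbar}$, cut off inside one period. On this span, (7) gives

$$
J\le3\hbar-16\lambda-\varepsilon+o(\hbar)+C\lambda(\sqrt\hbar+|k|+\lambda).
$$

Near $k=\pi$ we have, for any $\zeta>0$,

$$
\lambda v\le4\lambda+C\lambda|k-\pi|+\zeta(2-2\cos y)+C\lambda^2/\zeta.
$$

We also have $-\nabla^2+2-2\cos y\ge(1-o(1))\hbar$ (Appendix C).

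Choose $\zeta$ small, and then $\lambda$ and $\hbar$ small. In neighbourhoods of $k=0$ and $k=\pi$ that depend only on $\delta$, $J(k,\kappa)$ then has at least two negative eigenvalues and is positive, respectively, for every $\kappa$.

Suppose that $\Delta>0$. The number of states of the manifold in a given $k$ sector is then constant as $\theta$ varies. Advancing $\theta_x$ by $2\pi$ permutes the sectors cyclically, so each contains $L_y/q$ such states.

For $L_x\ge L_0$ there are sectors in both neighbourhoods. The one near $0$ has at least $2L_y/q$ levels below $E$, so level $D+1$ lies below $E$. The one near $\pi$ has none, so level $D$ lies above $E$. This contradiction proves Theorem 1(c).

## IV. Topological phases

By Stokes' theorem, the Chern number can be read off from a nowhere vanishing Bloch vector $\psi$ of the band. If $\psi$ is periodic in $k$, then $\mathcal C$ is the winding number in $k$ of $\psi(k,\pi)/\psi(k,-\pi)$. If $\psi$ is periodic in $\kappa$, then $\mathcal C$ is minus the winding number in $\kappa$ of $\psi(k_0+2\pi,\kappa)/\psi(k_0,\kappa)$.

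### A. Anisotropic case

For $|\kappa|\le\pi$, the lowest eigenvector has a nonzero amplitude on the plane wave $p=\kappa/q$. Away from the zone edge this is clear from perturbation theory.

Near $\kappa=\pi$, evaluate $F$ at the lowest eigenvalue, so that $F\ge0$. A vanishing amplitude would require $w=\alpha_-=0$. This is impossible for $\xi<0$, where $\alpha_+<\alpha_-$, and for $\xi=0$, where $w\ne0$. The edge $\kappa=-\pi$ follows by complex conjugation.

Normalize this amplitude to one. At the zone edge the null vector of $F$ is proportional to $(1,-\bar w/|w|)$, so $\psi(k,\pi)/\psi(k,-\pi)=-\bar w/|w|$. By (6), its winding number is $s$ for $\lambda<\lambda_c$ and $-1$ for $\lambda>\lambda_c$. This completes the proof of Theorem 2.

At $\lambda=0$ the same computation applies also to $q=3$, and recovers the value $\mathcal C=s$ of Ref. [2]. The gap stays open as $\eta$ increases to $1$, and then as $\lambda$ increases through the range of Theorem 1(a). This proves that part.

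### B. Isotropic case

Call a Bloch vector *negative* if $\langle\psi,J\psi\rangle<0$. Applying $Q$ and projecting onto the first band of $K$ annihilates no negative vector. Hence the negative eigenvector of $J$ has the same Chern number as that band.

For $k_*-2\pi<k<k_*$, label the wells so that $e_2>0$. Then $J$ is positive on Bloch vectors that vanish at $n_1$. Every negative vector therefore has $\psi_{n_1}\ne0$, and we normalize $\psi_{n_1}=1$. The negative vectors with this normalization form a convex set.

As the well moves, $n_1$ has to be replaced finitely many times by a nearby site $n_1'$. We do this outside the crossing interval or at its ends. There the truncated Gaussian of Appendix C is a negative vector for every $\kappa$, with positive, $\kappa$-independent values at both sites. By convexity, the transition function $\psi_{n_1'}/\psi_{n_1}$ is homotopic to a constant. These replacements contribute no winding.

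It remains to compare the two ends. In the labels of the crossing interval, the normalization is $\psi_{n_1}=1$ at $k_*$ and $\psi_{n_2}=1$ at $k_*-2\pi$. The ratio of the two vectors is thus $\psi_{n_2}/\psi_{n_1}$, evaluated at $k_*$.

There $e_1=e_2=0$, so (10) shows that every negative vector satisfies ${\rm Re}(z\,\psi_{n_2}/\psi_{n_1})>0$. The ratio therefore winds like $\bar z=\tau_a+\tau_be^{i\kappa}$. Since $\tau_b>\tau_a$, it winds once, and $\mathcal C=-1$. This completes the proof of Theorem 1.

### C. Static field case

Replace the density-dependent phase in (1) by $e^{2i\varphi l}$. The known many-body Diophantine constraint [21,22] then excludes the new phase at every $U$. We recall the argument for our manifold.

Spread the twists uniformly over the bonds, and let $\alpha=\theta_x/L_x$. Since $N\equiv1$ modulo $L_x$, the momentum sectors join into one bundle of rank $L_y/q$ over $0\le\alpha\le2\pi$. Its Berry phase around $\theta_y$ increases by $2\pi\mathcal C$ over this range.

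The shift $\alpha\to\alpha+2\varphi$ is a translation by one row. It changes the Berry phase by a constant equal to $-2\pi N/q\equiv-2\pi/q$ modulo $2\pi$. Since $q$ such shifts add up to $4\pi$,

$$
2\mathcal C\equiv-1\pmod q.
$$

The value $(q-1)/2$ satisfies this relation and $-1$ does not. The dynamical field escapes it because $h_{2\varphi}$ and $h_\varphi^2$ have different magnetic translation symmetries.

## V. Summary and conclusions

We have proved that a density-dependent gauge field can reverse the Chern number of the ground-state manifold on lattices of any size, with gaps that survive the thermodynamic limit. The Chern number changes by $(q+1)/2$, which can be arbitrarily large. For isotropic hopping the reversed phase ends at $U/t=(3+o(1))/\varphi$ as $q\to\infty$. For anisotropic hopping the transition is confined to a window of relative width $O(t_x/t_y)$ around (3).

The reversal at $q=3$ itself is not covered, because it occurs where $t/U$ is not small. Setting $q=3$ in (3) gives $U_c=2t$, close to the value $2.25\,t$ of Ref. [6], but this is only an extrapolation. We have not evaluated the constants in the theorems. In the isotropic case the gap of the reversed phase is a tunnelling splitting, and so is very small at large $q$. Between the ranges (a) and (b) we know only that the gap must close somewhere. As in Ref. [6], the results concern one extra particle, and a finite density of extra particles remains open.

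## Appendix A: Derivation of the effective Hamiltonian

Set $U=1$. Up to a constant, $\hat H=H_0+\lambda\mathcal V$, where $H_0=\frac12\sum_r(\hat n_r-1)^2$ and $\mathcal V=\sum_b\mathcal V_b$ is a sum over bonds.

We enlarge the family of models. We replace $\varphi l$ by $\varphi l+x$ with $|{\rm Im}\,x|<1$, continuing the conjugate terms analytically. We multiply each directed hop by its own complex factor of modulus at most one, and we let $\lambda$ be complex. The twists and $\eta$ are special values of these hopping factors.

Label Fock states by $\sigma_r=n_r-1\in\{0,\pm1\}$, and let $|\sigma|$ count the nonzero entries. The state $|0\rangle$ is the Mott state at zero hopping. Let $c_\sigma$ be the product of $|1+\sigma_r\rangle\langle1|_r$ over the nonzero entries. These operators commute, and $[H_0,c_\sigma]=\frac12|\sigma|c_\sigma$. In this appendix we use the $\ell^1$ norm in the Fock basis and its operator norm, so that $\|c_\sigma\|=1$ and $\|\mathcal V_b\|\le C$.

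**The Mott state.** With $A=\sum_{\sigma\ne0}a_\sigma c_\sigma$, the vector $\Omega=e^A|0\rangle$ is an eigenvector if

$$
a_\sigma=-\frac{2\lambda}{|\sigma|}\langle\sigma|e^{-A}\mathcal Ve^A|0\rangle.\tag{A1}
$$

Consider the unit ball of the norm $\max_r\sum_{\sigma:\sigma_r\ne0}|\sigma||a_\sigma|$. Only the terms of $A$ that touch $b$ enter $e^{-A}\mathcal V_be^A$, so this operator has norm at most $C$.

Fix a site $r$. The four bonds containing $r$ contribute at most $C|\lambda|$ to the norm of the right side of (A1). Any other bond $b$ creates a defect at $r$ only through terms of $A$ that touch both $b$ and $r$. Its contribution is at most $C|\lambda|\sum|a_\sigma|$, summed over those terms. Each $\sigma$ touches at most $4|\sigma|$ bonds, so the sum over $b$ is again at most $C|\lambda|$.

The right side of (A1) is thus analytic and bounded by $C|\lambda|$ on the unit ball. By Cauchy's estimate it is a contraction of the ball of radius $1/2$ for small $|\lambda|$. The fixed point is unique there, is analytic in all parameters, and conserves the particle number. Call the eigenvalue $E_{\rm M}$.

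**The band.** The operator $\tilde H=e^{-A}(H_0+\lambda\mathcal V)e^A-E_{\rm M}$ annihilates $|0\rangle$. Hence

$$
(\tilde H-H_0)|\sigma\rangle=\lambda\sum_{b\ {\rm touching}\ \sigma}[e^{-A}\mathcal V_be^A,c_\sigma]|0\rangle,
$$

which has norm at most $C|\lambda||\sigma|$.

For $N=N_s+1$, the number $|\sigma|$ is odd. The Neumann series for $(\zeta-\tilde H)^{-1}$ then converges, uniformly in the volume, on the circle $|\zeta-\frac12|=\frac14$ and at real $\zeta\le1$ outside it. The Riesz projection $\tilde P$ of the circle is bounded and has rank $N_s$. In the Hermitian case all other levels lie above $1$.

For $N=N_s$, the circle $|\zeta|=\frac14$ similarly gives a bounded projection $|0\rangle\langle\Lambda|$ of rank one. In the Hermitian case $\langle\Lambda|e^{-A}=\langle\Omega|/\langle\Omega|\Omega\rangle$.

Let $c_r=|2\rangle\langle1|_r$ and $|r\rangle=c_r|0\rangle$. Let $\Phi_r$ be the orthogonal projection of $c_r\Omega/\langle\Omega|\Omega\rangle^{1/2}$ onto the lowest $N_s$ levels. The overlap and energy matrices of these vectors are

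$$
\mathcal N_{rr'}=\langle\Lambda|e^{-A}c_r^\dagger e^A\tilde P|r'\rangle,\qquad
\mathcal F_{rr'}=\langle\Lambda|e^{-A}c_r^\dagger e^A(\tilde H-\tfrac12)\tilde P|r'\rangle.
$$

These expressions are analytic and bounded by $C$ for $|\lambda|<\lambda_1$, with $\lambda_1$ an absolute constant.

**Locality.** The coefficient of $\lambda^n$ in either matrix is a homogeneous polynomial of degree $n$ in the hopping factors. Under a local gauge transformation with angles $\chi_r$, the entry $(r,r')$ is multiplied by $e^{i(\chi_r-\chi_{r'})}$. Each monomial therefore describes the net transfer of one particle between $r'$ and $r$. Its total displacement $d\in\mathbb Z^2$, which includes windings around the torus, satisfies $|d|_1\le n$.

Giving every hop a uniform phase and taking a Fourier coefficient isolates the terms with a given $d$. By the Schwarz lemma their sum is at most $C(|\lambda|/\lambda_1)^{|d|_1}$. It depends on the site only through $\varphi l+x$.

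These sums are the kernels of two operators on $\mathbb Z^2$, whose restrictions to the twisted torus are $\mathcal N$ and $\mathcal F$. After a Fourier transform along $m$, they are analytic in $\lambda$ and bounded in $\|\cdot\|_*$ for $|\lambda|<\lambda_1/300$.

Since $\mathcal N=1+O(\lambda)$, the vectors $\Phi\mathcal N^{-1/2}$ form an orthonormal basis of the band, smooth and periodic in $\theta$. In this basis the Hamiltonian is $\mathcal N^{-1/2}\mathcal F\mathcal N^{-1/2}$, up to a shift. Its coefficients are real, because (1) is invariant under complex conjugation combined with $m\to-m$.

**The first two orders.** On a fixed lattice, $\Phi_r$ differs from the projection of $|r\rangle$ only at order $\lambda^2$, and $\mathcal F=O(\lambda)$. The first two Taylor coefficients are therefore those of ordinary degenerate perturbation theory.

A direct hop $(1,2)\to(2,1)$ has amplitude $-2\lambda$ and, on a horizontal bond, phase $e^{\pm2i\varphi l}$. This gives $-2\lambda h_{2\varphi}$.

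The hops $(1,1)\leftrightarrow(2,0)$ have amplitude $-\sqrt2\lambda$ and phase $e^{\pm i\varphi l}$. Creating a pair and then filling its hole from the original doubly occupied site gives the off-diagonal part of $-2\lambda^2h_\varphi^2$. All diagonal terms at this order are independent of the site.

The Hamiltonian is thus $2\lambda K$ plus a constant, with $K$ as in (5). Cauchy's estimate bounds $R$, which proves Proposition 3.

## Appendix B: Reduction to a Schrödinger operator

All estimates here are in $\|\cdot\|_*$. Put

$$
V=-2\cos(k+2x),\qquad J_0=-T+V-E,\qquad B=V-E+2\cos(k+x).
$$

Then $h_\varphi=B-J_0$. With $Q_1=1+\lambda(J_0/2-B)$, multiplying out gives

$$
Y:=Q_1(K-E)Q_1=J_0-\lambda B^2+O(\lambda^2).
$$

Next we seek $X=\sum_{j\ge1}X_jS^j$ such that $(1+X)^\top Y(1+X)$ has no terms $S^j$ with $j\ge2$. At $X=0$ these terms are $O(\lambda^2)$. Their derivative with respect to $X$ is

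$$
X\mapsto-SX+\big[(V-E-S^{-1})X\big]_{j\ge2}+O(\lambda)X.
$$

The first term is a bijection from the operators with $j\ge1$ to those with $j\ge2$, and it multiplies norms by $100$. The second has norm below $30$. The derivative therefore has a uniformly bounded inverse, and the contraction principle gives a real solution $X=O(\lambda^2)$.

By symmetry the resulting operator is tridiagonal. Its off-diagonal coefficient is $-e^{\gamma(x)}$ with $\gamma=O(\lambda^2)$. Because $q$ is odd, the function

$$
\omega(x)=-\frac12\sum_{j=0}^{q-1}(-1)^j\gamma(x+j\varphi)
$$

solves $\omega(x)+\omega(x+\varphi)=-\gamma(x)$. Pairing consecutive terms and using $q\varphi=2\pi$ shows that $\omega=O(\lambda^2)$ on a smaller strip, uniformly in $q$.

With $Q=Q_1(1+X)e^\omega$ we obtain $J=-T+V-E-\lambda B^2+O(\lambda^2)$, where the error is diagonal. Substituting $y=k+2x$ gives (7), and analyticity gives the bounds on derivatives. This proves Lemma 4.

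## Appendix C: Evaluation of the two-well parameters

We assume (9), so the error in (7) is $O(\lambda\hbar)$. Norms are now $\ell^2$ norms, and $\varrho={\rm dist}(y,2\pi\mathbb Z)$.

**1. Positivity.** For small $\beta$ and $\hbar$, the operator $-\nabla^2+2-2\cos y$ restricted to a segment is at least $(3-\delta/8)\hbar$.

To see this, put $y=\sqrt\hbar\,Y$ near each well and interpolate linearly. Normalized states of energy $O(\hbar)$ are bounded in $H^1$ and in $L^2(Y^2dY)$, so a subsequence converges in $L^2$ as $\hbar\to0$. By lower semicontinuity, their energy divided by $\hbar$ is asymptotically at least the lowest Dirichlet eigenvalue of $-\partial_Y^2+Y^2$ on $(-2\beta,\infty)$. That eigenvalue tends to $3$ as $\beta\to0$. Without the Dirichlet condition the same argument gives $1$, which is the bound used in Sec. III C.

Since $v\le16+C\varrho$, Eq. (9) implies

$$
u-2\ge2-2\cos y-(3-\delta/4)\hbar-C\hbar\varrho.\tag{C1}
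$$

Now use $\hbar\varrho\le\sqrt\hbar\,\varrho^2+\hbar^{3/2}$. For *any* potential satisfying (C1), the restriction to a segment obeys

$$
J_I\ge c(-\nabla^2+\varrho^2+\hbar).\tag{C2}
$$

This proves item 1. Comparison with $(-\nabla^2+\hbar)^{-1}$ shows that $G=J_I^{-1}$ satisfies

$$
\|G\|\le C/\hbar,\qquad c\le G_{ll}\le C\hbar^{-1/2},\qquad{\rm tr}\,G\le C\hbar^{-3/2},\tag{C3}
$$

where the lower bound is $G_{ll}\ge1/u_l$.

**2. On-site terms.** Let $g$ be the Gaussian $e^{-y^2/2\hbar}$, restricted to $(n_2-q,n_2)$ and normalized by $g_{n_1}=1$. Then $\|g\|^2$ is of order $\hbar^{-1/2}$. Taylor expansion of (7) gives

$$
\|(J-\mu_1)g\|\le C\hbar^{3/2}\|g\|,\qquad\langle g,Jg\rangle=(\mu_1+O(\hbar^2))\|g\|^2.
$$

In the second estimate we used that the lattice average of $y$ in the state $g$ is $O(\hbar)$.

Minimizing over corrections supported on the two segments gives

$$
e_1=\langle g,Jg\rangle-\langle Jg,GJg\rangle.\tag{C4}
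$$

If $\mu_1\le-C_1\hbar^2$ with $C_1$ large, then $e_1\le\langle g,Jg\rangle<0$.

If $\mu_1\ge C_1\hbar^2$, lower the potential on $|y|\le\pi$ by the constant $\mu_1-C_1\hbar^2$. This can only decrease $e_1$, and (C1) still holds. The last term of (C4) is now $O(\hbar^2)\|g\|^2$ by (C3), so $e_1>0$. The second well is treated in the same way, which proves item 2.

**3. Monotonicity.** Let $\chi$ be the minimizer that defines $e_1$. Then $\partial_ke_1=\sum_l\chi_l^2(\partial_yu+\partial_ku)$. At a zero of $e_1$ we have $J\chi=0$ throughout $(n_2-q,n_2)$. For any weight $W$ this implies

$$
\langle W\chi,JW\chi\rangle=\sum_l(W_{l+1}-W_l)^2\chi_l\chi_{l+1}.
$$

Take $W_l=e^{\gamma\sqrt\hbar|l-n_1|}-1$ with a small constant $\gamma$. The right side is at most $C\gamma^2\hbar\|(1+W)\chi\|^2$. Since $W_{n_1}=0$, the bound (C2) applies to the left side. In addition, $\langle\chi,J\chi\rangle=0$ gives $\|\nabla\chi\|^2\le C\hbar\|\chi\|^2$. Together these yield

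$$
\|(1+W)\chi\|\le C\|\chi\|,\qquad\|(1+W)\nabla\chi\|\le C\sqrt\hbar\,\|\chi\|.\tag{C5}
$$

Thus $\chi$ is concentrated on $|y|\lesssim\sqrt\hbar$. As $f'(\pi)=-4$, we get $\sum\chi_l^2\,\partial_ku=(4+O(\sqrt\hbar))\lambda\|\chi\|^2$.

For the other term, multiply $\chi_{l+1}+\chi_{l-1}=u_l\chi_l$ by $\chi_{l+1}-\chi_{l-1}$ and sum over $l$. This shows that $\sum(u_{l+1}-u_l)\chi_l\chi_{l+1}$ equals the difference of the squared end values of $\chi$. By (C5) that difference is $O(e^{-c/\sqrt\hbar})\|\chi\|^2$. Consequently,

$$
\sum_l\chi_l^2\,\partial_yu=\frac1{2\hbar}\sum_l(u_{l+1}-u_l)(\chi_{l+1}-\chi_l)^2+O(\hbar^2)\|\chi\|^2.
$$

We have $|u_{l+1}-u_l|\le C\hbar(|y_l|+\hbar)$, so (C5) bounds the right side by $C\hbar^{3/2}\|\chi\|^2$. Since $\lambda\ge\Gamma\hbar^{3/2}$, it follows that $\partial_ke_1>0$. For $e_2$ the sign is reversed, because $f'(-\pi)=4$. This proves item 3.

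**4. Tunnelling amplitudes.** Translate segment $b$ by $-2\pi$ in $y$. Its end points then differ from those of $a$ by $O(\hbar)$, and it carries the potential $u(y+2\pi)$. We first change the grid, and then the potential.

Write $\mathcal L(y_0,n)$ for the logarithm of the determinant on the grid $y_0+\hbar j$, $1\le j\le n$. Adding a site at either end multiplies the determinant by the minimum of $\langle\psi,J\psi\rangle$ over vectors with value $1$ at the new site.

We evaluate this minimum as in (C4), using the Gaussian $g$ of the adjacent well. On the old sites $\|Jg\|\le C\hbar^{3/4}$, and $\|g\|^2\le C\hbar^{-1/2}$. At the new site $Jg=1+O(\sqrt\hbar)$. Hence the factor is $1+O(\sqrt\hbar)$. Adding a site at one end and removing one at the other gives

$$
\mathcal L(y_0+\hbar,n)-\mathcal L(y_0,n)=O(\sqrt\hbar).
$$

Next, with primes denoting $\partial_y$,

$$
\partial_{y_0}^2\mathcal L={\rm tr}(u''G)-{\rm tr}(u'Gu'G).
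$$

By (C2), $u'^2\le CJ_I$, so $0\le{\rm tr}(u'Gu'G)\le{\rm tr}(Gu'^2G)\le C\,{\rm tr}\,G$. With (C3) this gives $\hbar^2\partial^2_{y_0}\mathcal L=O(\sqrt\hbar)$. By the mean value theorem, every shift of $y_0$ by $O(\hbar)$ changes $\mathcal L$ by $O(\sqrt\hbar)$. Passing from the grid of $b$ to that of $a$ therefore costs $O(\sqrt\hbar)$.

On the grid of $a$, Eq. (7) gives

$$
u(y)-u(y+2\pi)=8\lambda(4-2\cos y)\sin\frac{y+k-\pi}2+O(\lambda\hbar).
$$

Here $|k-\pi|\le C_1\sqrt\hbar/\Gamma$. The difference is at least $c\lambda$ on half of the sites, and at least $-C\lambda\sqrt\hbar/\Gamma$ on all of them.

Interpolate linearly between the two potentials, which preserves (C1). The derivative of the logarithm of the determinant is $\sum_lG_{ll}[u(y_l)-u(y_l+2\pi)]$. Using (C3), we find

$$
\log\frac{\tau_b}{\tau_a}=\log\frac{\det J_a}{\det J_b}\ \ge\ \Big(c-\frac C\Gamma\Big)\frac\lambda\hbar-C\sqrt\hbar.
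$$

For large $\Gamma$ this is positive, because $\lambda/\hbar\ge\Gamma\sqrt\hbar$. This proves item 4 and completes the proof of Lemma 5.

## References

[1] D. R. Hofstadter, Phys. Rev. B **14**, 2239 (1976).

[2] D. J. Thouless, M. Kohmoto, M. P. Nightingale, and M. den Nijs, Phys. Rev. Lett. **49**, 405 (1982).

[3] T. Keilmann, S. Lanzmich, I. McCulloch, and M. Roncaglia, Nat. Commun. **2**, 361 (2011).

[4] S. Greschner, D. Huerga, G. Sun, D. Poletti, and L. Santos, Phys. Rev. B **92**, 115120 (2015).

[5] F. Görg *et al.*, Nat. Phys. **15**, 1161 (2019).

[6] D. Raventós, T. Graß, B. Juliá-Díaz, L. Santos, and M. Lewenstein, Phys. Rev. A **93**, 033605 (2016); arXiv:1511.08010.

[7] W. Liu, C. H. Lee, and Z. Lei, arXiv:2603.23307.

[8] S. D. Huber and N. H. Lindner, arXiv:1105.0904.

[9] C. H. Wong and R. A. Duine, arXiv:1307.3594.

[10] I. Vasić, A. Petrescu, K. Le Hur, and W. Hofstetter, arXiv:1408.1411.

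[11] G. Marcelli, T. Miyao, D. Monaco, S. Teufel, and M. Wesle, arXiv:2606.26256.

[12] J. R. Kirkwood and L. E. Thomas, Commun. Math. Phys. **88**, 569 (1983).

[13] N. Datta and T. Kennedy, arXiv:cond-mat/0104199.

[14] D. A. Yarotsky, arXiv:math-ph/0411042.

[15] B. Helffer and J. Sjöstrand, Mém. Soc. Math. France **34** (1988).

[16] R. Wei and E. J. Mueller, arXiv:1502.04208.

[17] Q. Niu, D. J. Thouless, and Y.-S. Wu, Phys. Rev. B **31**, 3372 (1985).

[18] P. van Mouche, Commun. Math. Phys. **122**, 23 (1989).

[19] M.-D. Choi, G. A. Elliott, and N. Yui, Invent. Math. **99**, 225 (1990).

[20] M. J. Rice and E. J. Mele, Phys. Rev. Lett. **49**, 1455 (1982).

[21] J. E. Avron and L. G. Yaffe, Phys. Rev. Lett. **56**, 2084 (1986).

[22] A. Matsugatani, Y. Ishiguro, K. Shiozaki, and H. Watanabe, arXiv:1710.07012.
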